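\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of Ciucu's formula for cruciform regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu showed that the domino tilings of the cruciform regions $C_{m,n}^{a,b,c,d}$ are counted by a power of 2 times a ratio of hyperfactorials. His proof combines the complementation theorem for perfect matchings with Krattenthaler's enumeration of matchings of Aztec rectangles with holes. We give a short, self-contained proof that needs neither. One set of column operations and one set of row operations split the Kasteleyn determinant into four factors. Three of them count tilings of Aztec diamonds, and the fourth is a rescaled confluent Vandermonde determinant. Piers of negative length require no separate treatment, and the Aztec diamond theorem is obtained along the way.
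\end{abstract}

\maketitle

\section{Introduction}

In \cite{Cruc} Ciucu introduced the cruciform regions, which are formed by laying one Aztec rectangle across another, and found a product formula for their number of domino tilings. The formula extends the Aztec diamond theorem of Elkies, Kuperberg, Larsen and Propp \cite{EKLP}. It was motivated by Di Francesco's conjecture on Aztec triangles \cite{DF}, and it is an essential ingredient in the combinatorial proof of that conjecture by Byun and Ciucu \cite{BC}.

The proof in \cite{Cruc} has two parts. Repeated use of the complementation theorem \cite{CT} turns the region into an Aztec rectangle with collinear holes, and the tilings of the latter are counted by a theorem of Krattenthaler \cite[Theorem 14]{Kratt}. That theorem rests in turn on a formula of Mills, Robbins and Rumsey, on Schur function identities proved by means of non-intersecting lattice paths, and on a multiple summation of hypergeometric type. (Simpler proofs of some of the formulas in \cite{Kratt} were given by Byun, Ciucu and Lee \cite{BCL}.) Recently Lai and Nguyen \cite{LN} obtained a weighted version of Ciucu's formula, using urban renewal and, again, Schur function identities.

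In this paper we evaluate the Kasteleyn determinant of a cruciform region directly. The only identities involved are the sum of a finite geometric series and the binomial theorem, and no earlier enumeration of tilings is assumed.

Several of the ingredients have precedents. Regarding the Kasteleyn matrix \cite{Kast,Percus} of a periodic graph as multiplication by a polynomial $P$, and passing to the curve $P=0$, is standard in the theory of dimers; see \cite{KOS}, and \cite{BBG,Tau} for recent work on finite graphs generalizing the Aztec diamond. Kuperberg \cite[Theorem 16]{Kup} used matrices of binomial coefficients to reduce the Kasteleyn matrix of the Aztec diamond itself. The description of a cruciform region as three stacked Aztec rectangles is from \cite{Cruc}, and weighted versions of our three Aztec diamond factors are visible in the formula of \cite{LN}. Our contribution is the reduction of the whole matrix to the block triangular form \eqref{block} below.

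\section{Statement of the main result}

Domino tilings of a region correspond to perfect matchings of its planar dual graph, and we write $\M$ for the number of either. We draw the dual of the square lattice rotated clockwise by $45^\circ$, as follows. The black vertices are the points $(i,j)\in\Z^2$. The white vertices are the points $w_{i,j}=(i+\frac12,j+\frac12)$, and each of them is joined to the four nearest black vertices.

Let $m,n,a,c\geq0$ and $b,d$ be integers.\footnote{The normalization $a,c\geq0$ is the one made in \cite{Cruc}. It is achieved if necessary by a quarter turn, which does not affect formula \eqref{main}. Negative values of $b$ and $d$ give bays in place of piers; it is understood that these fit inside the region, that is, $b,\,d,\,b+d\geq-m-1$.} The dual graph of the cruciform region $C_{m,n}^{a,b,c,d}$, which we denote by the same symbol, is induced by the vertices in the three closed rectangles
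\begin{align}
R_+&=[0,m]\times[n+\tfrac12,\,n+a+\tfrac12],\nonumber\\
R_0&=[-d-\tfrac12,\,m+b+\tfrac12]\times[0,n],\label{rect}\\
R_-&=[0,m]\times[-c-\tfrac12,\,-\tfrac12]\nonumber
\end{align}
(see Figure \ref{fig}). Each of the three induces an Aztec rectangle graph. An Aztec rectangle whose width and height both equal $r$ is the Aztec diamond $AD_r$; in particular $AD_0$ is empty, and $\M(AD_0)=1$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!20] (0,2.5) rectangle (3,4.5);
\fill[gray!20] (-0.5,0) rectangle (4.5,2);
\fill[gray!20] (0,-1.5) rectangle (3,-0.5);
\foreach \i in {0,1,2}{
  \foreach \j in {-1,0,1,2,3}{\draw (\i,\j)--(\i+1,\j+1) (\i+1,\j)--(\i,\j+1);}
  \draw (\i,4)--(\i+0.5,4.5)--(\i+1,4) (\i,-1)--(\i+0.5,-1.5)--(\i+1,-1);}
\foreach \j in {0,1}{
  \draw (3,\j)--(4,\j+1)--(4.5,\j+0.5)--(4,\j)--(3,\j+1);
  \draw (0,\j)--(-0.5,\j+0.5)--(0,\j+1);}
\foreach \i in {0,1,2,3}{\foreach \j in {-1,0,1,2,3,4}{\fill (\i,\j) circle (2.2pt);}}
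\foreach \j in {0,1,2}{\fill (4,\j) circle (2.2pt);}
\foreach \i in {0,1,2}{\foreach \j in {-2,-1,0,1,2,3,4}{\draw[fill=white] (\i+0.5,\j+0.5) circle (2.2pt);}}
\foreach \i in {-1,3,4}{\foreach \j in {0,1}{\draw[fill=white] (\i+0.5,\j+0.5) circle (2.2pt);}}
\foreach \i/\j in {0.5/4.5,0.5/-1.5,1.5/-1.5,2/0,3/0,4/0}{\draw[thick] (\i,\j) circle (5pt);}
\node at (-1.3,3.5) {$R_+$};
\node at (-1.3,1) {$R_0$};
\node at (-1.3,-1) {$R_-$};
\end{tikzpicture}
\caption{The graph $C_{3,2}^{2,1,1,0}$. The circled vertices index the rows and columns of the Kasteleyn matrix that are changed in the proof.}
\label{fig}
\end{figure}

Set
\begin{equation}
N=m+n,\qquad \alpha=m-a,\quad \beta=n-b,\quad \gamma=m-c,\quad \delta=n-d.
\end{equation}
As noted in \cite{Cruc}, a tileable cruciform region satisfies
\begin{equation}
\alpha+\beta+\gamma+\delta=N+1,\qquad \alpha,\beta,\gamma,\delta\geq0.
\label{cond}
\end{equation}
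Indeed, white vertices outnumber black ones by $\alpha$ in $R_+$ and by $\gamma$ in $R_-$, while black vertices outnumber white ones by $N+1-\beta-\delta$ in $R_0$. This gives the equality. If $a>0$, the $a(m+1)$ black vertices with $j>n$ have only $(a+1)m$ neighbors, so $a\leq m$. The black vertices with $i>m$, with $j<0$ and with $i<0$ give the other three inequalities in the same way.

Write $\h(r)=0!\,1!\cdots(r-1)!$, with $\h(0)=1$.

\begin{theo}[Ciucu {\cite[Theorem 2.1]{Cruc}}]
\label{tmain}
If $C_{m,n}^{a,b,c,d}$ has a domino tiling, then
\begin{align}
\M(C_{m,n}^{a,b,c,d})&=2^{\frac14m(3m+1)+\frac14n(3n+1)-\frac12(a+c)(b+d)-\frac14(m-n)(a-b+c-d)}
\nonumber\\[4pt]
&\quad\times
\frac{\h(m+n+1)^2\h(m-a)\h(n-b)\h(m-c)\h(n-d)}{\h(n+a+1)\h(m+b+1)\h(n+c+1)\h(m+d+1)}.
\label{main}
\end{align}
\end{theo}

In the arXiv version of \cite{Cruc} the term $\frac12(a+c)(b+d)$ carries a plus sign. This is a misprint: it would give $96$ for $C_{1,2}^{1,1,0,0}$, which has $48$ tilings. The sign above agrees with the recurrence \cite[(3.3)]{Cruc} and with the restatement of the theorem in \cite[Theorem 2.1]{BC}.

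The formula takes a shorter form in terms of the products
\[
\Pi(r):=\prod_{i=0}^{r-1}\binom Ni=\frac{(N!)^r\,\h(N+1-r)}{\h(r)\h(N+1)},\qquad 0\leq r\leq N+1.
\]
Namely, in view of \eqref{cond}, it is equivalent to
\begin{equation}
\M(C_{m,n}^{a,b,c,d})=2^{\binom{a+1}2+\binom{c+1}2+\binom{n+1}2+\alpha\gamma}\,
\frac{\Pi(N+1)}{\Pi(\alpha)\Pi(\beta)\Pi(\gamma)\Pi(\delta)}.
\label{short}
\end{equation}
The two fractions agree once the powers of $N!$ are cancelled. If we put $s=a+c$, so that $b+d=m+n-1-s$, both exponents of 2 become $m^2-ms+\binom{s+1}2+\binom{n+1}2$.

Section 3 contains the proof of \eqref{short}, and Section 4 two comments on it.

\section{Proof of Theorem \ref{tmain}}

Let
\[
u=1+x,\qquad v=1-x,\qquad P=u-vy=1+x-y+xy.
\]
Given a finite induced subgraph $G$ of our lattice and a Laurent polynomial $f(x,y)$, let $\langle f\rangle$ be the column vector, indexed by the black vertices $(i,j)$ of $G$, whose entries are the coefficients of $x^iy^j$ in $f$. All other monomials of $f$ are ignored. The {\it Kasteleyn matrix} $K(G)$ has one column for each white vertex $w_{i,j}$ of $G$, namely $\langle x^iy^jP\rangle$. Thus $K(G)$ is the bipartite adjacency matrix of $G$, with a minus sign on the edges going northwest from a white vertex. Every face of the lattice has exactly one such edge.

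We need the following form of Kasteleyn's theorem \cite{Kast,Percus}, and include the usual proof for completeness.

\begin{lem}
\label{kast}
Suppose that $G$ has equally many black and white vertices, and that its vertices on each horizontal line are consecutive. Then $\M(G)=|\det K(G)|$.
\end{lem}

\begin{proof}
The nonzero terms of the determinant are $\pm1$, one for each perfect matching. Two matchings differ along disjoint cycles. Consider such a cycle, of length $2\ell$, enclosing $p$ lattice vertices. Each of these lies horizontally between two vertices of the cycle, and so belongs to $G$. They are matched among themselves, so $p$ is even. By Pick's theorem the cycle encloses $\ell+p-1$ faces, and therefore the product of the signs along it is $(-1)^{\ell-1}$. This cancels the sign of a cyclic permutation of length $\ell$, so all the terms are equal.
\end{proof}

{\it Proof of Theorem $\ref{tmain}$.} Assume only that \eqref{cond} holds, and let $K=K(C_{m,n}^{a,b,c,d})$. By Lemma \ref{kast}, we have to find $|\det K|$. We will change the columns and rows of the following vertices, which we call {\it marked} (they are circled in Figure \ref{fig}):
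\[
w_{i,n+a}\ \ (0\leq i<\alpha),\qquad w_{i,-c-1}\ \ (0\leq i<\gamma),\qquad (k,0)\ \ (\delta\leq k\leq N-\beta).
\]
There are $\alpha+\gamma$ marked vertices of each color.

\medskip
{\it Step 1: Column operations.} Set
\begin{align*}
F_i^+&=x^iu^{\alpha-1-i}\,y^{n}\sum_{j=0}^a u^{a-j}(vy)^j&&(0\leq i<\alpha),\\
F_i^-&=x^iv^{\gamma-1-i}\,y^{-c-1}\sum_{j=0}^c u^{c-j}(vy)^j&&(0\leq i<\gamma).
\end{align*}
These have degree $m-1$ in $x$, so each monomial $x^py^q$ of $F_i^\pm$ corresponds to a white vertex $w_{p,q}$ of $R_\pm$. Hence $\langle F_i^\pm P\rangle$ is a linear combination of columns of $K$. Replace the column of each marked $w_{i,n+a}$ by $\langle F_i^+P\rangle$, and that of each marked $w_{i,-c-1}$ by $\langle F_i^-P\rangle$. The coefficient of $y^{n+a}$ in $F_i^+$ and the coefficient of $y^{-c-1}$ in $F_i^-$ both have lowest term $x^i$. The substitution is therefore unitriangular, and preserves the determinant.

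On multiplying by $P=u-vy$ the sums telescope. As the graph has no black vertices at height $n+a+1$ or $-c-1$, the new columns are
\begin{equation}
\langle F_i^+P\rangle=\langle x^iu^{m-i}y^n\rangle,\qquad
\langle F_i^-P\rangle=\langle -x^iv^{m-i}\rangle.
\label{cols}
\end{equation}
In particular, they vanish outside $R_0$.

\medskip
{\it Step 2: Row operations.} Consider the Laurent polynomials $f$ in which all exponents of $y$ lie between $0$ and $n$. For $\delta\leq k\leq N-\beta$, define on them the linear functional
\[
\phi_k(f)=[x^k]\,v^nf(x,u/v),
\]
where $[x^k]$ extracts the coefficient of $x^k$. The number $\phi_k(x^iy^j)=[x^{k-i}]\,u^jv^{n-j}$ is zero unless $k-n\leq i\leq k$. Since $k-n\geq-d$ and $k\leq m+b$, it is zero unless $(i,j)\in R_0$. Thus $\phi_k(f)$ is a fixed linear combination of the entries of $\langle f\rangle$ in $R_0$: the ignored monomials do not contribute.

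Replace the row of each marked $(k,0)$ by this combination of the rows, that is, by the sum over the black vertices $(i,j)\in R_0$ of $\phi_k(x^iy^j)$ times row $(i,j)$. This substitution is also unitriangular, because $\phi_k(x^k)=1$ and $\phi_k(x^i)=0$ for $i>k$.

In the column of a white vertex $w_{i,j}\in R_0$, the new row has the entry $\phi_k(x^iy^jP)$, which is $0$ since $P(x,u/v)=0$. In the columns \eqref{cols} it has the entries
\begin{equation}
[x^k]\,x^iu^{N-i}=\binom{N-i}{k-i},\qquad
-[x^k]\,x^iv^{N-i}=-(-1)^{k-i}\binom{N-i}{k-i},
\label{entries}
\end{equation}
respectively. Let $D$ be the square matrix of order $\alpha+\gamma$ formed by the entries \eqref{entries}.

\medskip
{\it Step 3: The factorization.} List the vertices of each color in four groups: the unmarked ones in $R_+$, the unmarked ones in $R_-$, the marked ones, and the unmarked ones in $R_0$. The black vertices of $R_\pm$ have no neighbors outside $R_\pm$, so Steps 1 and 2 have turned $K$ into
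\begin{equation}
\begin{pmatrix}
K(R_+')&0&0&0\\
0&K(R_-')&0&0\\
{*}&*&D&0\\
{*}&*&*&K(R_0')
\end{pmatrix},
\label{block}
\end{equation}
where a prime indicates that the marked vertices are deleted. Lemma \ref{kast} applies to each of the three primed graphs.

In $R_+'$, every black vertex $(i,j)$ with $i<\alpha$ is forced to be matched to its southeastern neighbor, as one sees by taking $i=0,1,\dots,\alpha-1$ in turn and working downwards. What remains is $AD_a$. The graphs $R_-'$ and $R_0'$ are, up to reflection, of the same kind: an Aztec rectangle from which as many vertices have been deleted, at one end of a horizontal side, as its width exceeds its height. They reduce in the same way to $AD_c$ and $AD_n$. Therefore
\begin{equation}
\M(C_{m,n}^{a,b,c,d})=\M(AD_a)\M(AD_c)\M(AD_n)\,|\det D|.
\label{factor}
\end{equation}

\medskip
{\it Step 4: The determinant of $D$.} We have $\binom{N-i}{k-i}=\binom Nk\binom ki\big/\binom Ni$. Take the factors $\binom Nk$ out of the rows of $D$, and the factors $\pm1\big/\binom Ni$ out of its columns. What is left is a confluent Vandermonde matrix, whose row $k$ consists of
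\[
\binom ki\quad(0\leq i<\alpha)\qquad\text{and}\qquad(-1)^{k-i}\binom ki\quad(0\leq i<\gamma).
\]
These are the first $\alpha$ Taylor coefficients of $t^k$ at $t=1$, followed by its first $\gamma$ Taylor coefficients at $t=-1$. By unitriangular row operations we may replace the monomials $t^\delta,\dots,t^{\delta+\alpha+\gamma-1}$ by the monic polynomials
\[
t^\delta(t-1)^r\quad(0\leq r<\alpha)\qquad\text{and}\qquad t^\delta(t-1)^\alpha(t+1)^r\quad(0\leq r<\gamma).
\]
The matrix then becomes upper triangular, with $\alpha$ diagonal entries equal to $1$ and $\gamma$ equal to $(-1)^\delta(-2)^\alpha$. Using $\binom Nk=\binom N{N-k}$, we obtain
\begin{equation}
|\det D|=\frac{2^{\alpha\gamma}}{\Pi(\alpha)\Pi(\gamma)}\prod_{k=\delta}^{N-\beta}\binom Nk
=2^{\alpha\gamma}\,\frac{\Pi(N+1)}{\Pi(\alpha)\Pi(\beta)\Pi(\gamma)\Pi(\delta)}.
\label{detD}
\end{equation}

Finally, for $r\geq1$ the Aztec diamond $AD_r$ is itself the cruciform graph $C_{r,0}^{r-1,0,0,0}$, with $N=r$ and $(\alpha,\beta,\gamma,\delta)=(1,0,r,0)$. In this case \eqref{factor} and \eqref{detD} say that $\M(AD_r)=2^r\M(AD_{r-1})$, so $\M(AD_r)=2^{\binom{r+1}2}$. Substituting this and \eqref{detD} into \eqref{factor} gives \eqref{short}. \hfill$\square$

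\section{Concluding remarks}

The proof accounts for each factor in \eqref{short}. The three binomial coefficients in the exponent come from the three rectangles, and $2^{\alpha\gamma}$ comes from the distance between the points $t=1$ and $t=-1$. The hyperfactorials arise only from rescaling the rows and columns of $D$. Their ratio is symmetric in $\alpha,\beta,\gamma,\delta$, and for $\delta=0$ it is MacMahon's product for the number of plane partitions in an $\alpha\times\beta\times\gamma$ box.

The argument also allows a weight $\lambda>0$ on the edges going northeast from a white vertex. One takes $v=1-\lambda x$, and the point $t=-1$ in Step 4 becomes $t=-\lambda$. None of the forced edges in Step 3 is weighted, and the two colorings of an Aztec diamond are exchanged by the reflection $(i,j)\mapsto(j,i)$, which preserves the weights. The total weight of the tilings is therefore $\lambda^{\gamma\delta}$ times the right hand side of \eqref{short}, with the base $2$ replaced by $1+\lambda$.

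\end{document}
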